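\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs,amssymb,mathtools,enumerate,dsfont}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of the edge conductance formula]{Magnetic Dirac systems: A short proof of the edge conductance formula and of its zigzag anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer computed the edge conductance of the Dirac--Landau operator on a half-plane and found that it differs from the bulk Chern number for zigzag boundary conditions. We give a short, self-contained proof of their theorem, treating all the boundary conditions together. The eigenvalues of each fiber operator are the zeros of an explicit entire function. We find the limits of this function at infinite momentum by two substitutions in one contour integral, and Hurwitz's theorem then counts the eigenvalues. The anomaly is an extra zero at the origin in two of the limits.
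\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In a quantum Hall sample, the current along the boundary is quantized, and its value is expected to be a Chern number of the infinite system. This principle, the bulk-edge correspondence, is a theorem for large classes of Schr\"odinger operators \cite{EG,KSB}. In other continuous models it can fail for some boundary conditions \cite{GJT}.

For the Dirac operator with constant magnetic field on a half-plane, Cornean, Moscolari and S{\o}rensen \cite{CMS} proved the correspondence under the infinite mass condition. Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer \cite{BCLRS} then computed the edge conductance for every constant local boundary condition, and discovered that the two zigzag conditions are exceptional. Their later Green's function approach \cite{BCLRS2} allows perturbations but leaves out the zigzag cases. The recent general results of Bal concern half-plane operators with bounded coefficients \cite{Bal1} and magnetic interfaces in the whole plane \cite{Bal2}.

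The proof in \cite{BCLRS} rests on a detailed analysis of the dispersion curves. The eigenvalues are characterized as fixed points for two families of Robin problems, whose asymptotics come from \cite{BLRS}, and the zigzag cases are reduced separately to a Dirichlet problem. The purpose of this article is to replace all of this analysis by one application of Hurwitz's theorem.

We first describe the model. Let $b>0$, $\R^2_+=\R\times(0,+\infty)$ and $\gamma\in\R\cup\{+\infty\}$. We denote by $\D_\gamma$ the self-adjoint operator in $L^2(\R^2_+,\C^2)$ given by the expression
\[
\begin{pmatrix}0&-i\partial_1-\partial_2+bx_2\\ -i\partial_1+\partial_2+bx_2&0\end{pmatrix}
\]
and by the condition $B\psi=0$, where
\[
B\psi=(\psi_2-\gamma\psi_1)|_{x_2=0}\quad\text{if }\gamma\in\R\,,\qquad
B\psi=\psi_1|_{x_2=0}\quad\text{if }\gamma=+\infty\,.
\]
Its domain is specified in Section~\ref{sec.setting}. The zigzag conditions are $\gamma=0$ and $\gamma=+\infty$, and the infinite mass conditions are $\gamma=\pm1$. If $X_1$ is multiplication by $x_1$, the current along the edge is
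\[
J_1=-i[\D_\gamma,X_1]=-\sigma_1\,,\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The set of Landau levels is $\mathcal L=\{\pm\sqrt{2kb}: k=0,1,2,\dots\}$. We write $C_0^k$ for the $C^k$ functions with compact support, and scalar products are antilinear on the left.

The following is the main theorem of \cite{BCLRS}, where it is stated for $F\in C_0^2(\R)$.

\begin{theorem}\label{thm.bec}
Let $b>0$, $\gamma\in\R\cup\{+\infty\}$ and $\chi=\mathds{1}_{(0,1)}$. Suppose that $F\in C_0^1(\R)$ is identically $1$ in a neighborhood of $n$ points of $\mathcal L$ and vanishes in a neighborhood of the remaining ones. Then $\chi(X_1)J_1F'(\D_\gamma)$ is trace class, and
\begin{equation}\label{eq.bec}
2\pi\Tr\big(\chi(X_1)J_1F'(\D_\gamma)\big)=
\begin{cases}
n-1&\text{if }\gamma=0\text{ and }F(0)=1\,,\\
n+1&\text{if }\gamma=+\infty\text{ and }F(0)=1\,,\\
n&\text{in all other cases}\,.
\end{cases}
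\end{equation}
\end{theorem}

\noindent{\bf Comments:}
\begin{enumerate}
\item The bulk projection on the $n$ selected levels has Chern number $n$ (see \cite{CMS}). The first two lines of \eqref{eq.bec} are therefore violations of the correspondence.
\item As in \cite{BCLRS}, we use the Feynman--Hellmann formula to express the trace through the spectrum of the fibers at infinite momentum. The difference lies in how this spectrum is found, and in a more direct proof of the trace class property.
\item Describing edge states by parabolic cylinder functions is standard, both for graphene \cite{GMSS} and for Schr\"odinger operators \cite{BMR}. The asymptotics of these functions are classical \cite[Chapter XVI]{WW}. We prove the little that we need, because it must be locally uniform in the complex energy. The contribution here is to combine these asymptotics with Hurwitz's theorem, so that no individual dispersion curve has to be analyzed.
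\end{enumerate}

\subsection{The energy dispersion curves}

\subsubsection{Setting}\label{sec.setting}
We write $t=x_2$. After a Fourier transform in $x_1$, the operator $\D_\gamma$ is the direct integral $\int_\R^\oplus\D_{\gamma,\xi}\,\dd\xi$, where $\D_{\gamma,\xi}$ acts as
\[
\tau_\xi=\begin{pmatrix}0&\xi+bt-\partial_t\\ \xi+bt+\partial_t&0\end{pmatrix}=\tau_0+\xi\sigma_1
\]
on the $\xi$-independent domain
\begin{equation}\label{eq.dom}
\{\psi\in L^2(\R_+,\C^2):\tau_0\psi\in L^2(\R_+,\C^2)\,,\ B\psi=0\}\,.
\end{equation}
This operator is symmetric. Indeed, for $\phi,\psi$ in \eqref{eq.dom}, the function $\overline{\phi}_1\psi_2-\overline{\phi}_2\psi_1$ vanishes at $0$. It also tends to $0$ at infinity, since both it and its derivative $\overline{\tau_\xi\phi}\cdot\psi-\overline\phi\cdot\tau_\xi\psi$ are integrable. The self-adjoint fibers of \cite{BCLRS} have domains contained in \eqref{eq.dom}, so they coincide with ours.

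It is known that $\D_{\gamma,\xi}$ is self-adjoint with compact resolvent \cite{BLRS,BCLRS}; Appendix~\ref{app} contains a short proof. We use Rellich's theorem \cite[Chapter VII, Theorem 3.9]{Kato} in the following form: if $H$ is self-adjoint with compact resolvent and $M$ is bounded and self-adjoint, then $H+\xi M$ has an orthonormal basis of eigenvectors which, together with their eigenvalues, are real-analytic in $\xi\in\R$. We denote these eigenvectors of $\D_{\gamma,\xi}$ by $\Psi_j(\xi)$, and the eigenvalues by $\lambda_j(\xi)$. The Feynman--Hellmann formula reads
\begin{equation}\label{eq.FH}
\lambda_j'(\xi)=\langle\Psi_j(\xi),\sigma_1\Psi_j(\xi)\rangle\,.
\end{equation}
In particular $|\lambda_j'|\leq1$. Since $|\lambda_j(0)|\to+\infty$, a bounded subset of the $(\xi,\lambda)$-plane meets only finitely many of the curves $\lambda_j$. Hence, for $\varphi\in C_0(\R)$, the sum
\[
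N_\varphi(\xi)=\sum_j\varphi(\lambda_j(\xi))
\]
is locally finite in $\xi$.

\subsubsection{Main results for the energy dispersion curves}
Set $\delta_0=1$ if $\gamma=0$ and $\delta_0=0$ otherwise. Likewise, set $\delta_\infty=1$ if $\gamma=+\infty$ and $\delta_\infty=0$ otherwise. Theorem~\ref{thm.bec} only requires the following information.

\begin{theorem}\label{thm.lim}
For all $\gamma\in\R\cup\{+\infty\}$ and $\varphi\in C_0(\R)$,
\[
\lim_{\xi\to-\infty}N_\varphi(\xi)=\sum_{\ell\in\mathcal L}\varphi(\ell)+\delta_\infty\,\varphi(0)\,,\qquad
\lim_{\xi\to+\infty}N_\varphi(\xi)=\delta_0\,\varphi(0)\,.
\]
\end{theorem}

The profile of the curves obtained in \cite{BCLRS} (and in \cite{BLRS} for $\gamma=1$) plays no role in our proof of Theorem~\ref{thm.bec}. We recover it afterwards as a by-product.

\begin{proposition}\label{prop.shape}
Let $\gamma\in(0,+\infty)$. The eigenvalues of $\D_{\gamma,\xi}$ are simple and non-zero; write them as $\dots<-\vartheta_2^-<-\vartheta_1^-<0<\vartheta_1^+<\vartheta_2^+<\cdots$. For every $k\geq1$, we have $\vartheta_k^\pm(\xi)\to+\infty$ as $\xi\to+\infty$, and:
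\begin{enumerate}[\rm(i)]
\item $\vartheta_k^+$ increases, starting from $\vartheta_k^+(-\infty)=\sqrt{2(k-1)b}$;
\item $\vartheta_k^-(-\infty)=\sqrt{2kb}$, and $\vartheta_k^-$ has exactly one critical point, a non-degenerate minimum.
\end{enumerate}
\end{proposition}

{\it Organization of this article.} Section~\ref{sec.cond} deduces Theorem~\ref{thm.bec} from Theorem~\ref{thm.lim}. Section~\ref{sec.curves} identifies the eigenvalues with the zeros of an entire function. Section~\ref{sec.proofs} proves Theorem~\ref{thm.lim} and then Proposition~\ref{prop.shape}.

\section{Edge conductance formula}\label{sec.cond}

We start with a version of the classical fact that an integral operator with a smooth kernel is trace class (compare \cite{St}).

\begin{lemma}\label{lem.trace}
Let $I=[-R,R]$ and let $\mathcal H$ be a separable Hilbert space. For a continuous map $\Phi:I\to\mathcal H$, define $A_\Phi:L^2(I)\to\mathcal H$ by $A_\Phi g=\int_Ig(\xi)\Phi(\xi)\,\dd\xi$. These operators are Hilbert--Schmidt, and
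\begin{equation}\label{eq.HS}
\Tr(A_\Theta A_\Phi^*)=\int_I\langle\Phi(\xi),\Theta(\xi)\rangle\,\dd\xi\,.
\end{equation}
If $\Phi$ is of class $C^1$, then $A_\Phi$ is trace class.
\end{lemma}

\begin{proof}
We have $A_\Phi^*e=\langle\Phi(\cdot),e\rangle$, so the first two assertions follow from Parseval's identity. For the last one, let $Vg(\xi)=\int_{-R}^\xi g$, a Hilbert--Schmidt operator on $L^2(I)$. Integrating by parts,
\[
A_\Phi g=\Big(\int_Ig\Big)\Phi(R)-A_{\Phi'}Vg\,.
\]
The first term has rank at most one, and $A_{\Phi'}V$ is a product of two Hilbert--Schmidt operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bec}]
Let $f=F'$. Its support is compact and disjoint from $\mathcal L$, so there is a non-negative $\varphi\in C_0(\R)$ equal to $1$ on $\supp f$ and to $0$ on $\mathcal L$. By Theorem~\ref{thm.lim}, there is $R>0$ such that $N_\varphi(\xi)<1$ for $|\xi|\geq R$. Thus all the functions $f\circ\lambda_j$ vanish outside $I=[-R,R]$, and only finitely many of them are non-zero. The sums below run over these $j$.

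By Plancherel's theorem,
\[
(U_jg)(x)=\frac1{\sqrt{2\pi}}\int_Ig(\xi)\,e^{i\xi x_1}\Psi_j(\xi)(x_2)\,\dd\xi
\]
defines an isometry from $L^2(I)$ into $\mathcal H=L^2(\R_+^2,\C^2)$. The fiber decomposition gives $f(\D_\gamma)=\sum_jU_jf(\lambda_j)U_j^*$. Writing $\chi$ for $\chi(X_1)$, we have
\[
\chi U_j=A_{\Phi_j}\,,\qquad\Phi_j(\xi)(x)=\frac1{\sqrt{2\pi}}\,\chi(x_1)e^{i\xi x_1}\Psi_j(\xi)(x_2)\,.
\]
The map $\Phi_j:I\to\mathcal H$ is $C^1$ because $\chi$ has bounded support. By Lemma~\ref{lem.trace}, the operator
\[
T=\chi\sigma_1f(\D_\gamma)=\sum_j\sigma_1A_{\Phi_j}f(\lambda_j)U_j^*
\]
is trace class. Since $T=\chi T$, we have $\Tr T=\Tr(T\chi)$. Moreover, $T\chi=\sum_jA_{\Theta_j}A_{\Phi_j}^*$ with $\Theta_j=f(\lambda_j)\sigma_1\Phi_j$. Now \eqref{eq.HS} and \eqref{eq.FH} give
\[
2\pi\Tr T=\sum_j\int_If(\lambda_j)\langle\Psi_j,\sigma_1\Psi_j\rangle\,\dd\xi=\int_\R N_F'(\xi)\,\dd\xi\,.
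\]
Recalling that $J_1=-\sigma_1$ and using Theorem~\ref{thm.lim} once more, we obtain
\[
2\pi\Tr\big(\chi J_1F'(\D_\gamma)\big)=N_F(-\infty)-N_F(+\infty)=n+(\delta_\infty-\delta_0)F(0)\,,
\]
which is \eqref{eq.bec}.
\end{proof}

\section{Energy dispersion curves}\label{sec.curves}

\subsection{Preliminaries}
For $a\geq0$, let $\mathcal C_a$ be the wedge formed by the two rays $\{a+re^{\pm2\pi i/3}:r\geq0\}$, oriented upwards. On $\mathcal C_1$ we have
\begin{equation}\label{eq.wedge}
\operatorname{Re}z=1-\frac r2\,,\qquad\operatorname{Re}z^2=1-r-\frac{r^2}2\,,\qquad|z|^2=1-r+r^2\geq\frac34\,.
\end{equation}
For $\nu\in\C$, $s\in\R$ and $a>0$ we set, with the principal branch of $z^\nu$,
\begin{equation}\label{eq.w}
w_\nu(s)=\frac1{2\pi i}\int_{\mathcal C_a}z^\nu E(s,z)\,\dd z\,,\qquad
E(s,z)=\exp\frac1b\Big(\frac{s^2}2-sz+\frac{z^2}4\Big)\,.
\end{equation}
The integrand has Gaussian decay in the region between any two of these wedges. Hence $w_\nu(s)$ does not depend on $a$, and it extends to an entire function of $(\nu,s)$. Up to normalization, it is the parabolic cylinder function $D_\nu(s\sqrt{2/b})$.

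\begin{lemma}\label{lem.w}
We have
\begin{equation}\label{eq.ladder}
(s-b\partial_s)w_\nu=w_{\nu+1}\,,\qquad(s+b\partial_s)w_\nu=2b\nu\,w_{\nu-1}\,.
\end{equation}
Moreover, with $c=\sqrt{b/\pi}$ and uniformly for $\nu$ in bounded subsets of $\C$,
\begin{align}
\lim_{s\to+\infty}e^{s^2/2b}\,(2s)^{-\nu}\,w_\nu(s)&=c\,,\label{eq.plus}\\
\lim_{s\to-\infty}e^{-s^2/2b}\,(|s|/b)^{\nu+1}\,w_\nu(s)&=\frac1{\Gamma(-\nu)}\,.\label{eq.minus}
\end{align}
\end{lemma}

\begin{proof}
We have $(s-b\partial_s)E=zE$ and $(s+b\partial_s)E=-2b\,\partial_zE$. This gives \eqref{eq.ladder}, after an integration by parts in the second case.

For $s\geq1$, choose $a=2s$ and substitute $z=2s+\zeta$. For $s\leq-1$, choose $a=b/|s|$ and substitute $z=a\zeta$. The expressions under the limits in \eqref{eq.plus} and \eqref{eq.minus} become, respectively,
\[
\frac1{2\pi i}\int_{\mathcal C_0}\Big(1+\frac\zeta{2s}\Big)^\nu e^{\zeta^2/4b}\,\dd\zeta
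\qquad\text{and}\qquad
\frac1{2\pi i}\int_{\mathcal C_1}\zeta^\nu e^{\zeta}\,e^{b\zeta^2/4s^2}\,\dd\zeta\,.
\]
In the first integral, $1+\zeta/2s$ lies on $\mathcal C_1$. So, by \eqref{eq.wedge}, for $\nu$ bounded the two integrands are at most $C(1+r)^me^{-r^2/8b}$ and $C(1+r)^me^{-r/2}$ in modulus, with $C,m$ independent of $s$ and $\nu$. For each fixed $\zeta$ they converge uniformly in $\nu$. By dominated convergence, the integrals tend, uniformly in $\nu$, to
\[
\frac1{2\pi i}\int_{\mathcal C_0}e^{\zeta^2/4b}\,\dd\zeta=c
\qquad\text{and}\qquad
\frac1{2\pi i}\int_{\mathcal C_1}\zeta^\nu e^\zeta\,\dd\zeta=\frac1{\Gamma(-\nu)}\,.
\]
The first equality is the Gaussian integral, once $\mathcal C_0$ is straightened to the imaginary axis. The second is Hankel's formula \cite[\S12.22]{WW}.
\end{proof}

\subsection{A characterization of the eigenvalues}
From now on, $\lambda\in\C$ and $\nu=\lambda^2/2b$. For fixed $\xi\in\R$, we define
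\[
u_\lambda(t)=\begin{pmatrix}w_\nu(\xi+bt)\\ \lambda\,w_{\nu-1}(\xi+bt)\end{pmatrix}.
\]
By \eqref{eq.ladder}, $\tau_\xi u_\lambda=\lambda u_\lambda$. By \eqref{eq.plus}, $u_\lambda$ is not identically zero, and it has Gaussian decay as $t\to+\infty$, locally uniformly in $\lambda$. Applying the boundary operator gives an entire function of $\lambda$:
\begin{equation}\label{eq.Delta}
\Delta_\xi(\lambda)=Bu_\lambda=
\begin{cases}
\lambda\,w_{\nu-1}(\xi)-\gamma\,w_\nu(\xi)&\text{if }\gamma\in\R\,,\\
w_\nu(\xi)&\text{if }\gamma=+\infty\,.
\end{cases}
\end{equation}

\begin{lemma}\label{lem.zeros}
The eigenvalues of $\D_{\gamma,\xi}$ are exactly the zeros of $\Delta_\xi$, and each eigenspace is spanned by $u_\lambda$. All the zeros of $\Delta_\xi$ are real and simple.
\end{lemma}

\begin{proof}
The equation $\tau_\xi\psi=\lambda\psi$ is the system
\begin{equation}\label{eq.system}
\psi_1'=-s\psi_1+\lambda\psi_2\,,\qquad\psi_2'=s\psi_2-\lambda\psi_1\,,\qquad s=\xi+bt\,.
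\end{equation}
Its matrix has zero trace, so $\det(u_\lambda,\psi)$ is constant. If $\psi\in L^2$, this constant is integrable on $\R_+$, hence zero, and $\psi$ is a multiple of $u_\lambda$. This proves the first sentence. The zeros are real because $\D_{\gamma,\xi}$ is symmetric.

Suppose that $\Delta_\xi(\lambda)=\Delta_\xi'(\lambda)=0$, and let $v=\partial_\lambda u_\lambda$. By Cauchy's estimate, $v\in L^2$. Also $(\tau_\xi-\lambda)v=u_\lambda$ and $Bv=0$, so $v$ belongs to \eqref{eq.dom}. Then
\[
\|u_\lambda\|^2=\langle u_\lambda,(\D_{\gamma,\xi}-\lambda)v\rangle=\langle(\D_{\gamma,\xi}-\lambda)u_\lambda,v\rangle=0\,,
\]
a contradiction.
\end{proof}

\section{Proofs for the energy dispersion curves}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.lim}]
By Lemma~\ref{lem.w}, $w_\nu(\xi)$ dominates $w_{\nu-1}(\xi)$ by a factor of order $|\xi|$ as $\xi\to+\infty$, and the scales are reversed as $\xi\to-\infty$. More precisely, inserting \eqref{eq.plus} and \eqref{eq.minus} in \eqref{eq.Delta} shows that $p_\xi\Delta_\xi\to G$ locally uniformly in $\lambda\in\C$, with $p_\xi$ and $G$ as follows:
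\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll|l|l}
&&p_\xi(\lambda)&G(\lambda)\\ \hline
\xi\to+\infty\,,&\gamma\neq0&e^{\xi^2/2b}(2\xi)^{-\nu}&-\gamma c\quad(c\text{ if }\gamma=+\infty)\\
\xi\to+\infty\,,&\gamma=0&e^{\xi^2/2b}(2\xi)^{1-\nu}&c\lambda\\
\xi\to-\infty\,,&\gamma\neq+\infty&e^{-\xi^2/2b}(|\xi|/b)^{\nu}&\lambda/\Gamma(1-\nu)\\
\xi\to-\infty\,,&\gamma=+\infty&e^{-\xi^2/2b}(|\xi|/b)^{\nu+1}&1/\Gamma(-\nu)
\end{array}
\]
Each $p_\xi$ is entire and has no zero. So, by Lemma~\ref{lem.zeros}, $N_\varphi(\xi)$ is the sum of $\varphi$ over the zeros of $p_\xi\Delta_\xi$, counted with multiplicity.

Hurwitz's theorem says that in any disc whose boundary contains no zero of $G$, the functions $p_\xi\Delta_\xi$ eventually have as many zeros as $G$. Apply it to one disc containing $\supp\varphi$, and to arbitrarily small discs around the zeros of $G$ inside it. It follows that $N_\varphi(\xi)$ converges to the sum of $\varphi$ over the zeros of $G$, counted with multiplicity.

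It remains to read off these zeros, recalling that $\nu=\lambda^2/2b$ and that the zeros of $1/\Gamma$ are $0,-1,-2,\dots$, all simple. In the first row there are none. In the second there is a simple zero at $0$. In the third the zeros are the points of $\mathcal L$, and they are simple. In the fourth,
\[
\frac1{\Gamma(-\nu)}=-\frac\lambda{2b}\cdot\frac\lambda{\Gamma(1-\nu)}\,,
\]
so the zeros are those of the third row, with one more at $0$.
\end{proof}

This completes the proof of Theorem~\ref{thm.bec}. We end with the profile of the curves.

\begin{proof}[Proof of Proposition~\ref{prop.shape}]
By \eqref{eq.ladder} and \eqref{eq.plus}, $w_0(s)=ce^{-s^2/2b}$, so $\Delta_\xi(0)=-\gamma w_0(\xi)\neq0$. By Lemma~\ref{lem.zeros}, the curves $\lambda_j$ neither vanish nor cross. Theorem~\ref{thm.lim} shows that $|\lambda_j|\to+\infty$ as $\xi\to+\infty$. By continuity, it also shows that each point of $\mathcal L$ is the limit at $-\infty$ of exactly one curve. There is no further curve, since it would be trapped between two of these and would contribute to the limit of some $N_\varphi$.

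Fix $j$, and write $\lambda=\lambda_j(\xi)$ and $\psi=\Psi_j(\xi)$. From \eqref{eq.system} we get
\[
\partial_t\big(\lambda|\psi|^2-s\,\overline\psi\cdot\sigma_1\psi\big)=-b\,\overline\psi\cdot\sigma_1\psi\,.
\]
Integrating over $\R_+$, and using \eqref{eq.FH} and the boundary condition, we find the Dirac form of an identity used in \cite{BLRS,BCLRS} for the Robin eigenvalues:
\[
b\lambda'=|\psi(0)|^2\,h\,,\qquad h=\lambda-\kappa\xi\,,\qquad\kappa=\frac{2\gamma}{1+\gamma^2}>0\,.
\]
Here $|\psi(0)|^2=|u_\lambda(0)|^2/\|u_\lambda\|^2$ is positive and continuous in $\xi$. At any zero of $h$ we have $h'=-\kappa<0$. Thus $h$ vanishes at most once, and at that point $\lambda$ has a non-degenerate maximum.

Near $-\infty$, $\lambda$ is bounded, so $h>0$ and $\lambda$ increases. The curve tending to $0$ is therefore positive, which identifies all the limits at $-\infty$. A positive curve tends to $+\infty$ as $\xi\to+\infty$, so $h$ cannot change sign and the curve is increasing. A negative curve tends to $-\infty$, so $h$ must change sign.
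\end{proof}

\appendix
\section{Lemma on the fiber operators}\label{app}

For completeness we prove the standard fact recalled in Section~\ref{sec.setting}. Note that Section~\ref{sec.curves} uses only the symmetry of $\D_{\gamma,\xi}$.

\begin{lemma}
The operator $\D_{\gamma,\xi}$ is self-adjoint and has compact resolvent.
\end{lemma}

\begin{proof}
The operator is closed, since its graph norm controls the $H^1(0,1)$ norm and hence $B\psi$. By Lemma~\ref{lem.zeros}, the zero set $Z$ of $\Delta_\xi$ is a closed discrete subset of $\R$. For $g\in C_0^\infty(\R_+,\C^2)$, let $y_\lambda$ be the solution of $(\tau_\xi-\lambda)y=g$ that vanishes to the right of $\supp g$; it is entire in $\lambda$. For $\lambda\notin Z$, the function
\[
\psi_\lambda=y_\lambda-\frac{By_\lambda}{\Delta_\xi(\lambda)}\,u_\lambda
\]
belongs to \eqref{eq.dom} and satisfies $(\D_{\gamma,\xi}-\lambda)\psi_\lambda=g$. So $\D_{\gamma,\xi}\pm i$ have dense range, which proves self-adjointness.

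The function $\lambda\mapsto\langle g,\psi_\lambda\rangle$ is holomorphic on $\C\setminus Z$. By Stone's formula, the spectral measure of $g$ is carried by $Z$. Since these $g$ are dense, the spectrum is $Z$. It thus consists of simple eigenvalues with no finite accumulation point, and the resolvent is compact.
\end{proof}

\end{document}
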